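\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dcoh}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\Perf}{Perf}
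\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\title[Bounded $t$-structures on algebraic stacks]{Bounded $t$-structures and regularity \\ for stacks with wild or unipotent stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Antieau--Gepner--Heller conjecture for all Noetherian algebraic stacks with quasi-finite diagonal: the perfect complexes admit a bounded $t$-structure if and only if the stack is regular. No tameness, separatedness or bound on the dimension is needed. The same statement holds for stacks with affine diagonal and the resolution property whose stabilizers contain no torus, and it fails for actions of the multiplicative group. We also prove that bounded $t$-structures on the bounded derived category of a finite-dimensional Noetherian stack with quasi-finite and separated diagonal are all equivalent.
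\end{abstract}

\maketitle

\section{Introduction}

On a regular Noetherian scheme every bounded complex of coherent sheaves is perfect, so the perfect complexes carry a bounded $t$-structure. Antieau, Gepner and Heller conjectured that no singular Noetherian scheme of finite dimension has this property \cite{AGH}. Smith proved this for affine schemes \cite{Smith}. Neeman proved it in general, and with supports \cite{Neeman}; an abstract version appears in \cite{BCMPZ}. De Deyn, Lank, Manali Rahul and Peng extended the theorem to a class of concentrated algebraic stacks \cite{DLMP}.

These results concern categories of compact objects, and perfect complexes on a stack need not be compact. They fail to be so in the presence of a finite stabilizer that is not linearly reductive, as happens for moduli of curves in small characteristic. On $B\mathbb{G}_a$ in positive characteristic there is no nonzero compact object at all \cite{HNR}. Our first theorem settles the conjecture whenever the stabilizers are finite.

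\begin{introthm}\label{thm:finite}
Let $\X$ be a Noetherian algebraic stack with quasi-finite diagonal, and let $Z\subseteq|\X|$ be closed. Then $\Perf_Z(\X)$ admits a bounded $t$-structure if and only if $\X$ is regular at every point of $Z$.
\end{introthm}

The stack may be wild, its diagonal need not be separated, and its dimension may be infinite. The $t$-structure is not assumed to be compatible with the tensor product.

Our second theorem allows stabilizers of positive dimension. We call $\X$ \textbf{resolvable} at a point if that point has a quasi-finite flat neighbourhood with affine diagonal and the resolution property (Definition \ref{def:resolvable}).

\begin{introthm}\label{thm:no-tori}
Let $\X$ be a Noetherian algebraic stack, and let $Z\subseteq|\X|$ be closed. Suppose that for every closed point $x\in Z$,
\begin{enumerate}
\item $\X$ is resolvable at $x$, and
\item the geometric stabilizer at $x$ has no subgroup isomorphic to $\Gm$.
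\end{enumerate}
Then $\Perf_Z(\X)$ admits a bounded $t$-structure if and only if $\X$ is regular at every point of $Z$.
\end{introthm}

Condition (2) cannot be dropped. In fact, we can say exactly for which groups the equivariant form of the conjecture is true.

\begin{introthm}\label{thm:groups}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$. The following are equivalent:
\begin{enumerate}
\item $G$ has no subgroup isomorphic to $\Gm$;
\item for every $G$-scheme $Y$ of finite type over $k$ with a $G$-linearized ample line bundle, $\Perf([Y/G])$ admits a bounded $t$-structure only if $[Y/G]$ is regular.
\end{enumerate}
\end{introthm}

The papers \cite{Neeman,BCMPZ} also study when all bounded $t$-structures on the bounded derived category of a scheme are equivalent. Our last theorem answers this for a class of stacks that includes wild ones. It also treats the compact objects, which on such a stack form a smaller category than the perfect complexes.

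\begin{introthm}\label{thm:unique}
Let $\X$ be a finite-dimensional Noetherian algebraic stack with quasi-finite and separated diagonal. Let $\cS\subseteq\Dcoh(\X)$ be a thick subcategory containing $\Dqc(\X)^c$. If $\cS$ admits a bounded $t$-structure, then $\cS=\Dcoh(\X)$ and the $t$-structure is equivalent to the standard one. In particular,
\begin{enumerate}
\item any two bounded $t$-structures on $\Dcoh(\X)$ are equivalent, and
\item $\Dqc(\X)^c$ admits a bounded $t$-structure if and only if $\X$ is regular and concentrated.
\end{enumerate}
\end{introthm}

As in \cite{Neeman,BCMPZ}, we compare the given $t$-structure with the standard one and then truncate a perfect approximation of a coherent complex. For Theorems \ref{thm:finite} and \ref{thm:no-tori} we make the comparison at a single closed point. There it can be carried out with one perfect complex supported at the point (Proposition \ref{prop:test}), which need be neither compact nor a generator. Theorem \ref{thm:unique} requires a global comparison, and for this we use the approximation theorem of Hall, Lamarche, Lank and Peng \cite{HLLP}.

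Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:approx} we construct perfect approximations at a closed point, together with the test complex. Theorems \ref{thm:finite} and \ref{thm:no-tori} are proved in Section \ref{sec:regularity}, Theorem \ref{thm:groups} in Section \ref{sec:tori}, and Theorem \ref{thm:unique} in Section \ref{sec:unique}.

\begin{remark}
We do not classify the singular stacks with tori in their stabilizers whose perfect complexes admit a bounded $t$-structure. For instance, we do not know whether such a stack can be singular at a closed point with semisimple stabilizer of positive dimension.
\end{remark}

\subsection{Conventions}
We follow \cite{Stacks,HR} for algebraic stacks and their derived categories. Noetherian stacks are quasi-compact and quasi-separated. Quasi-finite morphisms are of finite type, and ``representable'' means representable by algebraic spaces. Let $\X$ be a Noetherian algebraic stack.
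\begin{itemize}
\item $\Dqc(\X)$ is the derived category of complexes with quasi-coherent cohomology. Its standard $t$-structure is written $(D^{\le0},D^{\ge0})$.
\item $\Dqc(\X)^c\subseteq\Perf(\X)\subseteq\Dcoh(\X)$ are the subcategories of compact, perfect and bounded coherent complexes. A subscript $Z$ indicates cohomology supported on $Z$.
\item Tensor products of complexes are derived, and $Y^\vee=\RR\mathcal{H}om(Y,\cO_{\X})$.
\item $\X$ has the \textbf{resolution property} if every coherent sheaf is a quotient of a vector bundle.
\item $\X$ is \textbf{concentrated} if $\cO_{\X}$ is compact, or equivalently if $\Dqc(\X)^c=\Perf(\X)$ \cite[Remark 4.6]{HR}.
\item $\X$ is \textbf{regular at} $x$ if $\cO_{U,u}$ is regular for some, or equivalently every, smooth morphism $U\to\X$ from a scheme and point $u$ over $x$.
\item $\X$ is \textbf{finite-dimensional} if it has a smooth covering by a scheme of finite Krull dimension.
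\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Truncations}
A $t$-structure $(\cS^{\le0},\cS^{\ge0})$ on a triangulated category $\cS$ is \textbf{bounded} if every object lies in $\cS^{\le a}\cap\cS^{\ge-a}$ for some $a$. Two $t$-structures are \textbf{equivalent} if $\cS_1^{\le-a}\subseteq\cS_2^{\le0}\subseteq\cS_1^{\le a}$ for some $a$. The following lemma recovers a complex from a truncation of a sufficiently close approximation.

\begin{lemma}\label{lem:split}
Let $\X$ be an algebraic stack and $c\ge0$. Consider distinguished triangles
\[
A\to P\xrightarrow{\ \rho\ }F\to A[1]
\qquad\text{and}\qquad
P\xrightarrow{\ \pi\ }M\to C\to P[1]
\]
in $\Dqc(\X)$. If $A\in D^{\le-1}$, $F\in D^{\ge-2c}$, $M\in D^{\ge0}$ and $C\in D^{\le-2c-2}$, then $M$ is a direct summand of $F$.
\end{lemma}

\begin{proof}
Since $\Hom(A,M)=0$, there is $\beta\colon F\to M$ with $\beta\rho=\pi$. Since $\Hom(C[-1],F)=0$, there is $\alpha\colon M\to F$ with $\alpha\pi=\rho$. Then $(\beta\alpha-1)\pi=0$, so $\beta\alpha-1$ factors through $C$. As $\Hom(C,M)=0$, we get $\beta\alpha=1$.
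\end{proof}

\subsection{Residual gerbes}
Let $x$ be a closed point of a Noetherian algebraic stack $\X$. The reduced closed substack $\G_x$ supported at $x$ is a gerbe over a field \cite[Theorem B.2]{Rydh}. Every coherent sheaf on $\G_x$ is a vector bundle, and we identify these sheaves with the coherent sheaves on $\X$ killed by the ideal of $\G_x$.

\begin{lemma}\label{lem:regular}
If a nonzero coherent sheaf $M$ on $\G_x$ is perfect on an open neighbourhood of $x$ in $\X$, then $\X$ is regular at $x$.
\end{lemma}

\begin{proof}
Choose a smooth morphism from an affine scheme $U$ to that neighbourhood, with $x$ in its image. The closed subscheme $U\times_{\X}\G_x$ of $U$ is nonempty and reduced. Let $u$ be one of its generic points. The stalk of $M|_U$ at $u$ is a nonzero vector space over $\kappa(u)$, and it has finite projective dimension over $\cO_{U,u}$. Hence $\cO_{U,u}$ is regular.
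\end{proof}

The hypothesis on tori enters only through the next lemma.

\begin{lemma}\label{lem:gerbe}
Let $\G$ be a Noetherian gerbe over a field $\kappa$ whose geometric stabilizer is affine and has no subgroup isomorphic to $\Gm$. There is a vector bundle $E$ on $\G$ such that $\Hom(E,N)\ne0$ for every nonzero coherent sheaf $N$ on $\G$.
\end{lemma}

\begin{proof}
There is a finite extension $k$ of $\kappa$ with $\G_k\cong BG$, where $G$ is an affine group scheme of finite type over $k$. After enlarging $k$, the scheme $H=(G_{\mathrm{red}})^0$ is a smooth subgroup. It is connected, affine and geometrically contains no $\Gm$, so it is unipotent. The quotient $G/H$ is finite over $k$. Therefore $g\colon BH\to\G$ is finite, flat and surjective.

Put $E=(g_*\cO_{BH})^\vee$. By the projection formula,
\[
\Hom(E,N)=\Gamma(\G,g_*g^*N)=(g^*N)^H.
\]
This is nonzero, because a nonzero representation of a unipotent group has a nonzero fixed vector.
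\end{proof}

\section{Approximation at a closed point}\label{sec:approx}

Approximation by perfect complexes goes back to Lipman and Neeman \cite{LN}. The next lemma is a variant of the result of \cite[\S4]{HLLP} for stacks with the compact resolution property, and we follow the same induction. Since we only approximate bounded complexes, no compactness is needed.

\begin{lemma}\label{lem:approx}
Let $\W$ be a Noetherian algebraic stack with affine diagonal and the resolution property. Let $T\subseteq|\W|$ be closed, and let $M$ be a coherent sheaf supported on $T$. For every $n\ge0$ there is a morphism $P\to M$ with $P\in\Perf_T(\W)\cap D^{\le0}$ whose cone lies in $D^{\le-n}$.
\end{lemma}

\begin{proof}
We first show that every $C\in D^b_{\operatorname{coh},T}(\W)\cap D^{\le t}$ receives a morphism $Q\to C$ that is surjective on $H^t$, with $Q\in\Perf_T(\W)\cap D^{\le t}$.

As $\W$ has affine diagonal, $D^+(\operatorname{Qcoh}(\W))\to D^+_{\operatorname{qc}}(\W)$ is an equivalence \cite[Theorem C.1]{HNR}. So $C$ is represented by a complex of quasi-coherent sheaves that vanishes above degree $t$. Its term in degree $t$ is the union of its coherent subsheaves. The resolution property therefore gives a vector bundle $V$ and a morphism $\psi\colon V[-t]\to C$ that is surjective on $H^t$.

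Let $I$ be a coherent ideal defining $T$, and choose a surjection $V_0\to I$ from a vector bundle. Let $K$ be the Koszul complex of $V_0\to\cO_{\W}$, placed in degrees $\le0$. There is a distinguished triangle
\[
J\xrightarrow{\ \delta\ }\cO_{\W}\to K\to J[1],
\]
where $J$ is a bounded complex of vector bundles in degrees $\le0$, and $\delta$ is an isomorphism outside $T$. If a sheaf $N$ is killed by $I$, then $K\otimes N$ has zero differential. Thus $N\to K\otimes N$ is split injective and $\delta\otimes N=0$.

Suppose that $C'\to C_1\to C''\to C'[1]$ is distinguished, with $\delta^{\otimes a}\otimes C'=0$ and $\delta^{\otimes b}\otimes C''=0$. Then $\delta^{\otimes b}\otimes C_1$ factors through $C'$, and naturality gives $\delta^{\otimes(a+b)}\otimes C_1=0$. The complex $C$ is a finite iterated extension of shifts of sheaves killed by $I$. Hence $\delta^{\otimes e}\otimes C=0$ for some $e$, and so
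\[
\psi\circ(\delta^{\otimes e}\otimes V[-t])=(\delta^{\otimes e}\otimes C)\circ(J^{\otimes e}\otimes\psi)=0.
\]
It follows that $\psi$ factors through $Q=\cone(\delta^{\otimes e})\otimes V[-t]$, which has the required properties.

Now argue by induction on $n$, starting with $P_0=0$. Given $P_n\to M$ with cone $C_n\in D^{\le-n}$, choose $Q\to C_n$ as above with $t=-n$. Its cone $C_{n+1}$ lies in $D^{\le-n-1}$. Let $P_{n+1}$ be the fibre of $M\to C_n\to C_{n+1}$. The octahedral axiom gives a distinguished triangle $P_n\to P_{n+1}\to Q\to P_n[1]$, so $P_{n+1}\in\Perf_T(\W)\cap D^{\le0}$.
\end{proof}

\begin{definition}\label{def:resolvable}
A Noetherian algebraic stack $\X$ is \textbf{resolvable} at $x\in|\X|$ if $x$ lies in the image of a representable, quasi-finite and flat morphism $f\colon\W\to\X$, where $\W$ is a Noetherian algebraic stack with affine diagonal and the resolution property.
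\end{definition}

This is a pointwise variant of Rydh's notion of global type \cite{RydhApprox}.

\begin{example}\label{ex:resolvable}
The following Noetherian stacks are resolvable at every point.
\begin{enumerate}
\item A stack with quasi-finite diagonal. It has a flat, locally quasi-finite covering by a scheme \cite[Theorem 7.1]{Rydh}, and we may take for $\W$ an affine open subscheme of this covering.
\item A quotient $[Y/G]$ as in Theorem \ref{thm:groups}(2). It has affine diagonal and the resolution property \cite{Thomason}, so we may take $f$ to be the identity.
\end{enumerate}
\end{example}

For the rest of this section, fix a closed point $x$ of $\X$, a morphism $f$ as in Definition \ref{def:resolvable}, and a point $w\in|\W|$ over $x$. A quasi-separated algebraic space that is quasi-finite over a field is a finite scheme. Hence $\W\times_{\X}\G_x\to\G_x$ is finite. In particular, $w$ is closed and $\G_w\to\G_x$ is finite.

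\begin{lemma}\label{lem:push}
The functor $\RR f_*$ restricts to a $t$-exact functor
\[
D^b_{\operatorname{coh},\{w\}}(\W)\to D^b_{\operatorname{coh},\{x\}}(\X),
\]
which sends perfect complexes to perfect complexes.
\end{lemma}

\begin{proof}
A coherent sheaf supported at $w$ has a finite filtration by sheaves on $\G_w$. The first assertion follows because $\G_w\to\G_x$ is finite.

Let $P\in\Perf_{\{w\}}(\W)$ have Tor-amplitude in $[a,b]$. Let $U\to\X$ be smooth with $U$ affine, and write $f_U$ and $P_U$ for the base changes of $f$ and $P$. Flat base change and the projection formula hold for the representable morphism $f$ \cite[Corollaries 4.12 and 4.13]{HR}. So for every quasi-coherent sheaf $N$ on $U$ we have
\[
(\RR f_*P)|_U\otimes N\cong\RR(f_U)_*(P_U\otimes f_U^*N).
\]
This lies in $D^{\ge a}$, since $f_U$ is flat. Thus $(\RR f_*P)|_U$ is a bounded coherent complex of finite Tor-dimension, and so it is perfect.
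\end{proof}

For $Y\in\Dcoh(\X)$, let $t_x(Y)$ be the largest $i$ such that $x$ lies in the support of $H^i(Y)$. We put $t_x(Y)=-\infty$ if there is no such $i$. If $t_x(Y)\le c$, then $Y$ lies in $D^{\le c}$ on an open neighbourhood of $x$. The next proposition shows that a single perfect complex detects $t_x$.

\begin{proposition}\label{prop:test}
Suppose that the geometric stabilizer at $x$ has no subgroup isomorphic to $\Gm$. There are $L\in\Perf_{\{x\}}(\X)$ and an integer $s\le0$ such that
\[
\Hom(Y,L[s-t_x(Y)])\ne0
\]
for every $Y\in\Dcoh(\X)$ with $t_x(Y)\ne-\infty$.
\end{proposition}

\begin{proof}
The stabilizer at $w$ is affine. It is a subgroup of the stabilizer at $x$, as $f$ is representable. So Lemma \ref{lem:gerbe} provides a vector bundle $E$ on $\G_w$. By Lemma \ref{lem:approx}, there is $P\in\Perf_{\{w\}}(\W)\cap D^{\le0}$ with a surjection $H^0(P)\to E$. Let $s$ be the least integer with $H^s(P)\ne0$, and put
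\[
L=\RR f_*(P^\vee\otimes P).
\]
This lies in $\Perf_{\{x\}}(\X)$ by Lemma \ref{lem:push}.

Let $t=t_x(Y)$. The complex $f^*Y\otimes P$ is supported at $w$, and $f^*Y$ lies in $D^{\le t}$ near $w$. Hence $f^*Y\otimes P\in D^{\le t}$, and its cohomology in degree $t$ is the ordinary tensor product of $f^*H^t(Y)$ and $H^0(P)$. Since $P[s-t]\in D^{\ge t}$, adjunction gives
\begin{align*}
\Hom(Y,L[s-t])&=\Hom(f^*Y\otimes P,P[s-t])\\
&=\Hom\bigl(H^t(f^*Y\otimes P),H^s(P)\bigr).
\end{align*}
Let $M$ be the restriction of the sheaf $f^*H^t(Y)$ to $\G_w$. Let $N\subseteq H^s(P)$ be the largest subsheaf killed by the ideal of $\G_w$. Both are nonzero vector bundles on $\G_w$, and $M\otimes_{\cO_{\G_w}}E$ is a quotient of $H^t(f^*Y\otimes P)$. So the group above contains
\[
\Hom_{\G_w}(M\otimes E,N)=\Hom_{\G_w}\bigl(E,\mathcal{H}om(M,N)\bigr),
\]
which is nonzero by the choice of $E$.
\end{proof}

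\section{Regularity}\label{sec:regularity}

We now prove the local statement behind Theorems \ref{thm:finite} and \ref{thm:no-tori}.

\begin{proposition}\label{prop:local}
Let $\X$ be a Noetherian algebraic stack. Let $x$ be a closed point at which $\X$ is resolvable and whose geometric stabilizer has no subgroup isomorphic to $\Gm$. Let $\cS$ be a triangulated subcategory of $\Perf(\X)$ containing $\Perf_{\{x\}}(\X)$. If $\cS$ admits a bounded $t$-structure, then $\X$ is regular at $x$.
\end{proposition}

\begin{proof}
Take $f$, $w$, $L$ and $s$ as in Section \ref{sec:approx}. Both $L$ and $L^\vee$ belong to $\cS$. By boundedness, there is $c\ge0$ with $L\in\cS^{\ge-c}$ and $L^\vee\in\cS^{\le c}$. We claim that:
\begin{enumerate}[label=(\alph*)]
\item every $Y\in\cS^{\le0}$ lies in $D^{\le c}$ on an open neighbourhood of $x$;
\item every $Y\in\cS^{\ge0}$ lies in $D^{\ge-c}$ on an open neighbourhood of $x$.
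\end{enumerate}
The neighbourhood is allowed to depend on $Y$.

If $Y\in\cS^{\le0}$, then $\Hom(Y,L[i])=0$ for $i<-c$. Proposition \ref{prop:test} gives $t_x(Y)\le c+s\le c$, which proves (a). If $Y\in\cS^{\ge0}$, then
\[
\Hom(Y^\vee,L[i])=\Hom(L^\vee,Y[i])=0\qquad\text{for }i<-c.
\]
So $t_x(Y^\vee)\le c$ in the same way. On an open neighbourhood of $x$, the perfect complex $Y^\vee$ is then smooth-locally a bounded complex of vector bundles in degrees $\le c$. Dualizing proves (b).

Let $M=f_*\cO_{\G_w}$, which is a nonzero coherent sheaf on $\G_x$. Apply Lemma \ref{lem:approx} to $\cO_{\G_w}$ and push forward using Lemma \ref{lem:push}. We obtain a distinguished triangle
\[
P\to M\to C\to P[1]
\]
with $P\in\Perf_{\{x\}}(\X)\subseteq\cS$ and $C\in D^{\le-2c-2}$. Truncating $P$ in $\cS$ gives a distinguished triangle
\[
A\to P\to F\to A[1]
\]
with $A\in\cS^{\le-c-1}$ and $F\in\cS^{\ge-c}$. By (a) and (b), there is an open neighbourhood $\U$ of $x$ with $A|_{\U}\in D^{\le-1}$ and $F|_{\U}\in D^{\ge-2c}$. By Lemma \ref{lem:split}, the sheaf $M|_{\U}$ is a direct summand of the perfect complex $F|_{\U}$. Now apply Lemma \ref{lem:regular}.
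\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no-tori}]
Suppose that $\X$ is regular along $Z$. On a smooth chart, an object of $D^b_{\operatorname{coh},Z}(\X)$ has perfect stalks, so it is perfect. Thus $\Perf_Z(\X)=D^b_{\operatorname{coh},Z}(\X)$, and the standard $t$-structure on this category is bounded.

Conversely, suppose that $\Perf_Z(\X)$ admits a bounded $t$-structure. By Proposition \ref{prop:local}, the stack $\X$ is regular at every closed point of $Z$. Every point of $Z$ specializes to a closed point. Regularity passes to generizations, because these lift along smooth morphisms and localizations of regular local rings are regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The stabilizers are finite, and $\X$ is resolvable at every point by Example \ref{ex:resolvable}(1). So Theorem \ref{thm:no-tori} applies.
\end{proof}

\section{Actions of the multiplicative group}\label{sec:tori}

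The counterexamples come from the $t$-structure whose heart consists of linear complexes. It is familiar from Koszul duality \cite{BGS}, and we include the short verification.

\begin{proposition}\label{prop:graded}
Let $R=\bigoplus_{n\ge0}R_n$ be a finitely generated graded algebra over a field $k=R_0$. Then $\Perf([\Spec R/\Gm])$ admits a bounded $t$-structure.
\end{proposition}

\begin{proof}
The category $\cS=\Perf([\Spec R/\Gm])$ is the homotopy category of bounded complexes of finite sums of the graded modules $R(n)$, and $\Hom(R(m),R(n))=R_{n-m}$. Let $\cS^{\le0}$ consist of the objects isomorphic to a complex whose term in each degree $j$ is a sum of modules $R(n)$ with $n\ge j$. Define $\cS^{\ge0}$ in the same way, using $n\le j$.

Clearly $\cS^{\le0}[1]\subseteq\cS^{\le0}$ and $\cS^{\ge0}[-1]\subseteq\cS^{\ge0}$. As $R$ vanishes in negative degrees, $\Hom(\cS^{\le0},\cS^{\ge1})=0$. Every object is represented by a minimal complex, whose differential maps a summand $R(m)$ into the summands $R(n)$ with $n\ge m+1$. In such a complex, the summands $R(n)$ in degree $j$ with $n\ge j$ form a subcomplex. This subcomplex lies in $\cS^{\le0}$, and the quotient lies in $\cS^{\ge1}$. So we have a $t$-structure. It is bounded because each complex has only finitely many summands.
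\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
The geometric stabilizers of $[Y/G]$ are subgroups of base changes of $G$. Condition (1) says that $(G_{\mathrm{red}})^0$ is unipotent, so it is preserved by field extension. Hence (1) implies (2), by Theorem \ref{thm:no-tori} and Example \ref{ex:resolvable}(2).

Suppose instead that $\Gm\subseteq G$. Let $R=k[a,b,c]/(ab-c^2)$ with its usual grading, and let $Y=G\times^{\Gm}\Spec R$. This is an affine $G$-scheme of finite type, so $\cO_Y$ is a linearized ample line bundle. The stack $[Y/G]\cong[\Spec R/\Gm]$ is singular, and its perfect complexes admit a bounded $t$-structure by Proposition \ref{prop:graded}.
\end{proof}

\begin{remark}
For $R=k$, the heart constructed above contains $k(n)[-n]$ for all $n\in\mathbb{Z}$. So $\Dcoh(B\Gm)$ has a bounded $t$-structure that is not equivalent to the standard one. Thus Theorem \ref{thm:unique}(1) also needs a hypothesis on the stabilizers.
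\end{remark}

\section{Compact objects and equivalence of $t$-structures}\label{sec:unique}

Throughout this section, $\X$ is a Noetherian algebraic stack with quasi-finite and separated diagonal. We use two known results.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:cover} There is a quasi-finite, separated, flat and surjective morphism $p\colon W\to\X$ from an affine scheme \cite[Theorem 7.2]{Rydh}.
\item\label{it:approx} Let $T\subseteq|\X|$ be closed, let $M\in D^b_{\operatorname{coh},T}(\X)$, and let $n\in\mathbb{Z}$. There is a morphism $P\to M$ with cone in $D^{\le n}$, where $P$ is compact and supported on $T$ \cite[Theorem 1]{HLLP}.
\end{enumerate}
For a nonzero $Y\in D^+_{\operatorname{qc}}(\X)$, let $\inf Y$ be the least $i$ with $H^i(Y)\ne0$. The following is the global counterpart of Proposition \ref{prop:test}. For schemes, compare \cite[Theorem 4.2]{LN}.

\begin{lemma}\label{lem:global}
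There are $L\in\Dqc(\X)^c$ and $r\ge0$ such that, for every nonzero $Y\in D^+_{\operatorname{qc}}(\X)$, we have $\Hom(L,Y[j])\ne0$ for some $j\le\inf Y+r$.
\end{lemma}

\begin{proof}
A quasi-finite separated morphism to a reduced Noetherian stack is finite over a dense open substack. By Noetherian induction, there are reduced closed substacks
\[
\emptyset=\X_0\subseteq\X_1\subseteq\dots\subseteq\X_r=\X_{\mathrm{red}}
\]
such that the morphism $p$ of \ref{it:cover} restricts to a finite flat surjection $p_i\colon W_i\to\U_i$ over $\U_i=\X_i\setminus\X_{i-1}$. The scheme $W_i$ is quasi-affine. Hence the vector bundle $E_i=((p_i)_*\cO_{W_i})^\vee$ on $\U_i$ satisfies
\begin{equation}\label{eq:stratum}
\Hom(E_i,N)=\Gamma(W_i,p_i^*N)\ne0
\end{equation}
for every nonzero quasi-coherent sheaf $N$ on $\U_i$. Extend $E_i$ to a coherent sheaf $\overline{E}_i$ on $\X_i$. By \ref{it:approx}, there is a compact complex $P_i\in D^{\le0}$ supported on $|\X_i|$, with a surjection $H^0(P_i)\to\overline{E}_i$. Put $L=\bigoplus_iP_i$.

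Let $u_i\colon\X\setminus\X_i\to\X$ be the open immersion, and let $Y_i$ be the fibre of $Y\to\RR(u_i)_*u_i^*Y$. These complexes are bounded below, with $Y_0=0$ and $Y_r=Y$. There are distinguished triangles
\[
Y_{i-1}\to Y_i\to\RR(u_{i-1})_*Y_i'\to Y_{i-1}[1],
\qquad Y_i'=u_{i-1}^*Y_i.
\]
Suppose that $\Hom(L,Y[j])=0$ for all $j\le n$. We show by induction on $i$ that $Y_i\in D^{>n-i}$. The case $i=r$ gives $n<\inf Y+r$, which proves the lemma.

As $u_i^*P_i=0$, we have $\Hom(P_i,Y_i[j])=\Hom(P_i,Y[j])=0$ for $j\le n$. The inductive hypothesis gives $\Hom(P_i,Y_{i-1}[j+1])=0$ for $j\le n-i$. Therefore
\[
\Hom(u_{i-1}^*P_i,Y_i'[j])=0\qquad\text{for }j\le n-i.
\]
Suppose that $Y_i'\ne0$, and put $\ell=\inf Y_i'$. The sheaf $H^\ell(Y_i')$ is supported on $|\U_i|$, so it has a nonzero subsheaf killed by the ideal of $\U_i$. By \eqref{eq:stratum}, it receives a nonzero morphism from $E_i$, and hence from $H^0(u_{i-1}^*P_i)$. Thus $\Hom(u_{i-1}^*P_i,Y_i'[\ell])\ne0$, which forces $\ell>n-i$. So $Y_i'\in D^{>n-i}$, and the triangle shows that $Y_i\in D^{>n-i}$.
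\end{proof}

We also need a standard estimate on depth.

\begin{lemma}\label{lem:depth}
Suppose that $\X$ is finite-dimensional. There is $d\ge0$ such that, if $Y\in\Dcoh(\X)$ has its highest nonzero cohomology in degree $t$, then $Y^\vee\ne0$ and $\inf Y^\vee\le d-t$.
\end{lemma}

\begin{proof}
Let $U\to\X$ be a smooth covering with $\dim U<\infty$. Then $W\times_{\X}U$ is quasi-finite over $U$ and is a smooth covering of $W$. So $d=\dim W$ is finite.

The complex $Y^\vee$ is bounded below with coherent cohomology, and its formation commutes with flat pullback. Choose a point of $W$ in the support of $p^*H^t(Y)$. Let $(R,\mathfrak{m})$ be its local ring, let $e\le d$ be the depth of $R$, and let $Y_R$ be the pullback of $Y$ to $R$. Then
\[
\RR\Gamma_{\mathfrak{m}}\RR\!\Hom_R(Y_R,R)\cong\RR\!\Hom_R(Y_R,\RR\Gamma_{\mathfrak{m}}R).
\]
The cohomology of the right side in degree $e-t$ is $\Hom_R(H^t(Y_R),H^e_{\mathfrak{m}}(R))$. This is nonzero, because $R/\mathfrak{m}$ is a quotient of the source and a submodule of the target. As $\RR\Gamma_{\mathfrak{m}}$ is left $t$-exact, $\RR\!\Hom_R(Y_R,R)$ has nonzero cohomology in some degree $\le e-t$.
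\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Take $L$, $r$ and $d$ from Lemmas \ref{lem:global} and \ref{lem:depth}. The tensor product of a compact complex with a perfect complex is compact, and $L^\vee$ is a retract of $L^\vee\otimes L\otimes L^\vee$. So $L$ and $L^\vee$ both belong to $\cS$. Choose $a\ge0$ with $L\in\cS^{\le a}$ and $L^\vee\in\cS^{\ge-a}$, and put $c=a+r+d$.

If $0\ne Y\in\cS^{\ge0}$, then $\Hom(L,Y[j])=0$ for $j<-a$. Lemma \ref{lem:global} gives $\inf Y\ge-a-r$. If $0\ne Y\in\cS^{\le0}$, then
\[
\Hom(L,Y^\vee[j])=\Hom(Y,L^\vee[j])=0\qquad\text{for }j<-a.
\]
So $\inf Y^\vee\ge-a-r$, and Lemma \ref{lem:depth} gives $Y\in D^{\le c}$. We have shown that
\begin{equation}\label{eq:compare}
\cS^{\le0}\subseteq D^{\le c}\qquad\text{and}\qquad\cS^{\ge0}\subseteq D^{\ge-c}.
\end{equation}

Let $M\in\Dcoh(\X)\cap D^{\ge0}$. By \ref{it:approx}, there is a morphism $P\to M$ from a compact complex with cone in $D^{\le-2c-2}$. Truncate $P$ in $\cS$ to get a distinguished triangle $A\to P\to F\to A[1]$ with $A\in\cS^{\le-c-1}$ and $F\in\cS^{\ge-c}$. By \eqref{eq:compare} and Lemma \ref{lem:split}, the complex $M$ is a direct summand of $F$, so $M\in\cS$. Hence $\cS=\Dcoh(\X)$.

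By \eqref{eq:compare}, every object of $\cS\cap D^{\le-c}$ is left orthogonal to $\cS^{\ge1}$, and so lies in $\cS^{\le0}$. Thus
\[
\cS\cap D^{\le-c}\subseteq\cS^{\le0}\subseteq\cS\cap D^{\le c},
\]
and the $t$-structure is equivalent to the standard one.

Taking $\cS=\Dcoh(\X)$ proves (1). For (2), suppose that $\Dqc(\X)^c$ admits a bounded $t$-structure. Then $\Dqc(\X)^c=\Perf(\X)=\Dcoh(\X)$, so $\X$ is concentrated, and it is regular by Theorem \ref{thm:finite}. Conversely, these three categories agree when $\X$ is regular and concentrated.
\end{proof}

\end{document}
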